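\documentclass[a4paper]{scrartcl}
\usepackage{stmaryrd,amssymb,amsmath,amsthm,lmodern,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\ew}{\varepsilon}
\newcommand{\lcp}{\sqcap}
\newcommand{\biglcp}{\bigsqcap}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\gm}{g_{\max}}

\title{Computing the longest common prefix of a multiple context-free language}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luttenberger, Palenta and Seidl computed the longest common prefix of a context-free language in polynomial time and asked about more expressive grammars. We settle the problem for multiple context-free grammars. The algorithm combines a bound on the height of derivation trees with a procedure that shrinks a set of tuples of words to a small equivalent subset. It runs in deterministic polynomial time on all non-deleting, non-permuting grammars, with no bound on dimension or rank. On an arbitrary grammar $G$ of dimension $k$ it takes time $2^{O(k)}|G|^{O(1)}$. The general problem is EXPTIME-complete, and this dependence on $k$ is unconditionally optimal up to the constant in the exponent. To avoid randomization, we construct collision-free fingerprints for products of factors of a compressed word in deterministic polynomial time.
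\end{abstract}

\section{Introduction}

Write $u\sqsubseteq v$ if the word $u$ is a prefix of the word $v$. Every non-empty language $L$ has an infimum $\biglcp L$ in this order, its \emph{longest common prefix} (\textsf{lcp}). We want to compute it when $L$ is given by a \emph{multiple context-free grammar} (MCFG)~\cite{Seki}. A nonterminal of such a grammar derives tuples of words, and a rule interleaves the components of several tuples without copying any of them. The largest number of components is the \emph{dimension} of the grammar, and the largest number of tuples combined by one rule is its \emph{rank}. Context-free grammars have dimension one, and tree-adjoining languages are generated in dimension two. An MCFG is \emph{monotone} if its rules neither delete nor permute the components of a tuple. Every MCFG has an equivalent monotone one~\cite{Seki,Kracht}, which may be exponentially larger.

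The \textsf{lcp} of the output language of a transducer is what the transducer can emit before seeing its input, so it is needed for earliest normal forms~\cite{Laurence}. It can be exponentially long and is therefore represented by a \emph{straight-line program} (SLP). Luttenberger, Palenta and Seidl~\cite{LPS} showed how to compute this SLP in polynomial time for context-free grammars. They proved that derivation trees of height $4N$ suffice for $N$ nonterminals, and that every language can be replaced by at most three of its words. They left the extension to more expressive formalisms open. L\"obel, Luttenberger and Seidl~\cite{LLS} generalized the result to well-formed context-free languages modulo cancellation of brackets. Lohrey and Maneth~\cite{LM} showed that the analogous prefix of a regular tree language may be incompressible.

We prove the following (Theorems~\ref{t:main} and~\ref{t:lower}). The algorithms are deterministic, and the hidden constants are absolute.
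\begin{itemize}
\item For a monotone MCFG $G$, the \textsf{lcp} can be computed in time $|G|^{O(1)}$, whatever the dimension and the rank.
\item For an arbitrary MCFG $G$ of dimension $k$, it can be computed in time $2^{O(k)}|G|^{O(1)}$.
\item For arbitrary MCFGs, deciding whether the \textsf{lcp} is empty is EXPTIME-complete, and is impossible in time $2^{ck}|G|^{O(1)}$ for some $c>0$.
\end{itemize}
For comparison, membership is NP-hard already in dimension two when the grammar is part of the input~\cite{Satta}.

We keep the plan of~\cite{LPS}, a height bound followed by small equivalent subsets, but prove both parts by other methods. Section~\ref{s:height} derives the height bound from Nakayama's lemma. For a monotone grammar whose nonterminals $A$ have dimensions $k_A$, the bound is $\sum_A(2k_A+1)$. For context-free grammars this improves $4N$ to $3N$. Section~\ref{s:subsets} shows how to select, from a set of tuples, polynomially many that suffice in every context.

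Two examples show that both quantities must grow with the dimension. Consider the grammar with axiom $A_0$ and rules
\begin{gather*}
A_0(\xi_1a\xi_2\cdots\xi_k)\leftarrow A(\xi_1,\dots,\xi_k),\qquad A(\ew,\dots,\ew)\leftarrow{},\\
A(\xi_1\xi_2,\xi_3,\dots,\xi_k,b)\leftarrow A(\xi_1,\dots,\xi_k).
\end{gather*}
Its \textsf{lcp} is $\ew$, but a word begins with $b$ only if the last rule is used at least $k$ times. Next, for $k\ge3$ and $1\le i<k$ let $u^i=(a,\dots,a,\ew,aa,a,\dots,a)$ be the $k$-tuple with $\ew$ in place $i$. Concatenate the components and insert $b$ after the $i$-th one. Then $u^i$ yields $a^{i-1}ba^{k-i+1}$, while every other $u^j$ yields $a^iba^{k-i}$. So none of these $k-1$ tuples can be dropped.

To select tuples we encode words as polynomials and use linear algebra. This is an established technique for \emph{equalities} of words~\cite{Saarela,SMK}, and keeping a basis layer by layer is the idea of Raz and Shpilka~\cite{RS}. But words with a common prefix may differ arbitrarily after it, and a basis need not retain the earliest mismatch. We therefore compare tuples at all dyadic scales. We arrange the comparisons so that a comparison that exposes the earliest mismatch is preceded by only a few that can fail. Comparisons organized by scale also appear in the recent parallel equality test for SLPs of Lohrey and Natterer~\cite{LN}.

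The polynomials have exponential degree. Usually one evaluates them at a random point~\cite{KR,Bille}. The appendix shows how to find suitable points on the complex unit circle deterministically.

\section{Preliminaries}

Let $\Sigma$ be a finite alphabet and $\Gamma=\Sigma\cup\{\#\}$ with $\#\notin\Sigma$. We identify the letters with the integers $1,\dots,|\Gamma|$. Positions in a word start at $0$, and $u[i..j)$ is the factor $u[i]\cdots u[j-1]$. We write $u\lcp v$ for $\biglcp\{u,v\}$. The polynomial of a word $u$ is $u(X)=\sum_iu[i]X^i$, so that $(uv)(X)=u(X)+X^{|u|}v(X)$. We use two classical facts.

\begin{lemma}[Fine and Wilf \cite{FW}]\label{l:fw}
A word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.
\end{lemma}

\begin{lemma}[Nakayama, see \cite{AM}]\label{l:nak}
Let $M$ be a submodule of $\Q[[X]]^d$. Then $\dim_\Q M/XM\le d$, and every submodule $M'\subseteq M$ with $M'+XM=M$ equals $M$.
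\end{lemma}

The dimension bound holds because $\Q[[X]]$ is a principal ideal domain, so $M$ is free of rank at most $d$.

An SLP is an acyclic context-free grammar with one rule for each nonterminal. For words given by SLPs, the following take deterministic polynomial time: forming concatenations, powers and factors (with numbers in binary), computing $u\lcp v$, and finding an occurrence of $u$ in $v$ if there is one~\cite{Lohrey,Jez}.

An MCFG $G$ has finitely many nonterminals $A$, each with a dimension $k_A\ge1$, an axiom $A_0$ of dimension $1$, and finitely many rules
\[
\rho:\quad A(t_1,\dots,t_{k_A})\leftarrow B_1(\xi_{1,1},\dots,\xi_{1,k_{B_1}}),\dots,B_r(\xi_{r,1},\dots,\xi_{r,k_{B_r}})\qquad(r\ge0).
\]
The $t_j$ are words over $\Sigma$ and the variables $\xi_{i,l}$, and each variable occurs at most once in $t_1\cdots t_{k_A}$. If each $B_i$ derives a tuple $u^i$, then $A$ derives the tuple $\rho(u^1,\dots,u^r)$ obtained by substituting $u^i_l$ for $\xi_{i,l}$. Let $L_A$ be the set of tuples derived by $A$, and $L(G)=L_{A_0}$. The height of a derivation tree is the largest number of rule applications on a path. Let $L_A^h$ be the set of tuples of $L_A$ with a tree of height at most $h$. The size $|G|$ is the total length of the rules. The grammar is \emph{non-deleting} if in each rule every variable occurs in $t_1\cdots t_{k_A}$. It is \emph{monotone} if, in addition, $\xi_{i,1},\xi_{i,2},\dots$ occur there in this order for each $i$.

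The following notions let us treat monotone and arbitrary grammars together. A \emph{cut family} on a finite index set $J$ is a family $\cS$ of subsets of $J$ with $\emptyset\in\cS$. It lists the sets of components that may stand to the left of a point in a word. An \emph{$\cS$-context} is an expression
\[
C=x_0\,\Box_{j_1}\,x_1\cdots\Box_{j_r}\,x_r
\]
with $x_i\in\Gamma^*$ and distinct $j_i\in J$, such that $S_i:=\{j_1,\dots,j_i\}\in\cS$ for all $i$. For a tuple $u=(u_j)_{j\in J}$, the word $C[u]$ results from replacing each $\Box_j$ by $u_j$.

The \emph{outer slots} of $\cS$ are the sets $S\in\cS$. The \emph{inner slots} are the pairs $(S,j)$ with $j\notin S$ and $S,S\cup\{j\}\in\cS$. Let $d(\cS)$ be the total number of slots. With $\ell_S(u)=\sum_{j\in S}|u_j|$, define a vector $\nu(u)$ indexed by the slots:
\[
\nu_S(u)=X^{\ell_S(u)},\qquad \nu_{S,j}(u)=X^{\ell_S(u)}u_j(X).
\]
Every context is linear in $\nu(u)$. Indeed, with $c_i=|x_0\cdots x_{i-1}|$,
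\begin{equation}\label{e:lin}
C[u](X)=\sum_{i=0}^rX^{c_i}x_i(X)\,\nu_{S_i}(u)+\sum_{i=1}^rX^{c_i}\,\nu_{S_{i-1},j_i}(u).
\end{equation}

If $G$ is monotone, let $\cS_A$ consist of the initial segments of $\{1,\dots,k_A\}$, so that $d(\cS_A)=2k_A+1$. Otherwise let $\cS_A$ consist of all subsets, so that $d(\cS_A)=(k_A+2)2^{k_A-1}$. For a rule $\rho$ as above, we define a cut family $\cS_\rho$ on its variables. It contains the set of variables of the $t_i$ with $i\in S$, for every $S\in\cS_A$. For every inner slot $(S,j)$ of $\cS_A$ and every prefix of $t_j$, it also contains this set together with the variables of the prefix. Then $|\cS_\rho|\le(|G|+1)|\cS_A|$, and in both cases
\begin{equation}\label{e:trace}
\{l\mid \xi_{i,l}\in S\}\in\cS_{B_i}\qquad\text{for all }S\in\cS_\rho\text{ and }1\le i\le r.
\end{equation}

\section{LCP of a multiple context-free language}\label{s:height}

In this section we show that a finite sublanguage determines the \textsf{lcp}. For tuples of $L_A$, the vector $\nu$ refers to $\cS_A$.

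\begin{lemma}\label{l:multi}
For every rule $\rho$, the vector $\nu(\rho(u^1,\dots,u^r))$ is the value at $(\nu(u^1),\dots,\nu(u^r))$ of a fixed multilinear map with coefficients in $\Z[X]$.
\end{lemma}
\begin{proof}
By \eqref{e:trace}, an outer coordinate is a power of $X$, which counts terminals, times one outer coordinate of each $\nu(u^i)$. The inner coordinate $(S,j)$ is a sum with one term for each symbol of $t_j$. A terminal contributes an integer multiple of a product of the same kind. A variable $\xi_{i,l}$ contributes such a product with an inner coordinate of $\nu(u^i)$ in place of the outer one. This inner slot exists by \eqref{e:trace}, applied just before and just after $\xi_{i,l}$.
\end{proof}

\begin{theorem}\label{t:height}
Let $L(G)\ne\emptyset$ and $H=\sum_Ad(\cS_A)$. Then $L^H_{A_0}\neq\emptyset$ and $\biglcp L(G)=\biglcp L_{A_0}^H$.
\end{theorem}
\begin{proof}
Let $M_A$ and $M_A^h$ be the $\Q[[X]]$-modules generated by $\nu(L_A)$ and $\nu(L_A^h)$. Let $V_A^h$ be the image of $M_A^h$ in $M_A/XM_A$. These vector spaces increase with $h$, and by Lemma~\ref{l:nak} their dimensions sum to at most $H$. So there is an $h\le H$ with $V_A^h=V_A^{h+1}$ for all $A$, that is, $M_A^{h+1}\subseteq M_A^h+XM_A$.

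Applying the multilinear maps of Lemma~\ref{l:multi} gives $M_A^{h+2}\subseteq M_A^{h+1}+XM_A$ for all $A$. By induction, the spaces stay constant from $h$ on. As $M_A=\bigcup_iM_A^i$, we get $M_A=M_A^H+XM_A$, and thus $M_A=M_A^H$ by Lemma~\ref{l:nak}. In particular $L_{A_0}^H\ne\emptyset$.

For a single word $y$ we have $\nu(y)=(1,X^{|y|},y(X))$. Since letters are non-zero, a word $p$ is a prefix of $y$ iff $X^{|p|}$ divides $y(X)-p(X)\cdot1$. This condition on $\nu(y)$ defines a submodule. If it holds on $L_{A_0}^H$, it therefore holds on $L(G)$.
\end{proof}

\section{Small Equivalent Subsets of Tuple Languages}\label{s:subsets}

We now show how to keep the sets $L_A^h$ small, and then derive the algorithm and the matching lower bound.

Fix a \emph{reference word} $w_0\in\Sigma^*$, given by an SLP, and put $\mu(y)=|w_0\lcp y|$. If $w_0\in L$, then $\biglcp L$ is the prefix of $w_0$ of length $\min_{y\in L}\mu(y)$.

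\begin{definition}
Two sets $T,T'$ of tuples are \emph{equivalent} for the cut family $\cS$, written $T\equiv_\cS T'$, if $\min_{u\in T}\mu(C[u])=\min_{u\in T'}\mu(C[u])$ for every $\cS$-context $C$. Here $\min\emptyset=\infty$.
\end{definition}

A word is \emph{reduced} if it is a factor of $w_0$, possibly followed by one $\#$. It can be stored as two positions and a bit. To reduce a word $x$ that is not a factor of $w_0$, replace it by $x'\#$, where $x'$ is its longest prefix that is a factor of $w_0$. For an SLP this takes polynomial time by binary search. A tuple is reduced if its components are.

\begin{lemma}\label{l:closure}\leavevmode
\begin{enumerate}
\item Reducing $x$ does not change $\mu(yxy')$, for any words $y,y'$.
\item Equivalence is preserved by unions.
\item Let $\cS$ be a cut family on $J_1\uplus J_2$. For $i=1,2$, let $\cS_i$ contain all $S\cap J_i$ with $S\in\cS$, and let $T_i\equiv_{\cS_i}T_i'$. Then $T_1\times T_2\equiv_\cS T_1'\times T_2'$.
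\item If $\rho$ is a rule for $A$ and $U\equiv_{\cS_\rho}U'$, then $\rho(U)\equiv_{\cS_A}\rho(U')$.
\end{enumerate}
\end{lemma}
\begin{proof}
1.~If $x$ is not a factor of $w_0$, then neither $\mu(yxy')$ nor $\mu(yx'\#y')$ exceeds $|yx'|$. So both equal $\mu(yx')$. Item~2 is immediate. 3.~Filling the holes of $J_2$ in an $\cS$-context leaves an $\cS_1$-context, and symmetrically. So we can replace one factor at a time. 4.~Substituting $t_1,\dots,t_{k_A}$ into an $\cS_A$-context gives an $\cS_\rho$-context.
\end{proof}

The next theorem supplies our evaluation points. Its proof is in the appendix. Put $\ee(\alpha)=\exp(2\pi i\alpha)$.

\begin{theorem}\label{t:finger}
Given an SLP for a non-empty word $w$ and a number $K\geq1$ in unary, one can compute in deterministic polynomial time a rational $\tau\in(0,1)$ and a non-empty set $Z$ of points $\ee(\alpha)$, each given by a rational $\alpha$, such that:
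\begin{enumerate}
\item If $u\ne v$ have equal length and each is a product of at most $K$ factors of $w$, then $|u(z)-v(z)|\ge\tau$ for some $z\in Z$.
\item $|1-z^\gamma|\ge\tau$ for all $z\in Z$ and all integers $1\le\gamma\le|w|$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:subset}
Given $w_0$, a cut family $\cS$ on $K\geq1$ indices and a finite set $T$ of reduced tuples, one can compute in deterministic polynomial time a subset $T'\subseteq T$ with $T'\equiv_\cS T$. Its cardinality is bounded by a polynomial in $K$, $|\cS|$, $|\Gamma|$ and the size of the SLP for $w_0$, independently of $|T|$.
\end{theorem}

\begin{proof}
Assume $T\ne\emptyset$ and fix an order on $T$. Put $d=d(\cS)$ and $W=4K+4$. Let $\gm$ be the least power of two above $K(|w_0|+1)$. It exceeds the total length of every reduced tuple. Apply Theorem~\ref{t:finger} to $w=w_0\#^{\gm}$ and products of $4K+2$ factors, obtaining $Z$ and $\tau$. Put
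\[
B=10\,W d\,|Z|\,|\Gamma|\,\gm,\qquad \zeta=\tau^2/(4B^2).
\]
None of these quantities depends on $T$.

\medskip\noindent\textbf{Cells and links.}
The \emph{scales} are $g=1,2,4,\dots,\gm$. For each scale $g$, each slot and each \emph{coordinate} $t\in\{0,g,2g,\dots\}$ we define a \emph{cell}:
\[
\begin{array}{ll}
\{u\in T\mid \ell_S(u)<t\le\ell_S(u)+|u_j|\}&\text{for an inner slot }(S,j),\\[1mm]
\{u\in T\mid t\le\ell_S(u)<t+g\}&\text{for an outer slot }S.
\end{array}
\]
The first element of a non-empty cell is its \emph{leader}.

Fix a scale $g\ge2$ and a slot, with set $S$. A pair $e=(u,v)$ is a \emph{link at $t$} if $v$ leads the cell at $t$, $u$ belongs to this cell, and $u$ leads some cell of scale $g/2$, of any slot, whose coordinate is within $2Wg$ of $t$. There are at most $d(8W+1)$ links at each $t$, hence at most $B$ links for this scale and slot. Let $\pos(e)$ be the least $t$ at which $e$ is a link, and let $\delta(e)=|\ell_S(u)-\ell_S(v)|$.

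We attach a vector to $e$. For an outer slot it is $\nu(u)-\nu(v)$. For an inner slot $(S,j)$ it is the same difference after shortening the $j$-th components: to $\ew$ in a tuple with the larger $\ell_S$, and to its prefix of length $\delta(e)$ in the other. Evaluating this vector at all $z\in Z$ and separating real and imaginary parts gives $\Delta_e\in\mathbb R^{2d|Z|}$. Compute a rational vector $a_e$ with $\|a_e-\Delta_e\|_2\le\zeta$. Then $\|a_e\|_2\le B$.

With $e$ ranging over the links of the fixed scale and slot, put
\[
M(t)=\zeta^2\,\mathrm{Id}+\sum_{\pos(e)\le t}a_ea_e^{\mathsf T},\qquad
\gamma(t)=\gcd\{\delta(e)\mid\pos(e)\le t\},
\]
where $\gcd\emptyset=0$. A link $e$ is \emph{selected} if, for $t^-=\pos(e)-Wg$,
\begin{equation}\label{e:select}
a_e^{\mathsf T}M(t^-)^{-1}a_e>1\qquad\text{or}\qquad\delta(e)\notin\gamma(t^-)\Z .
\end{equation}
The first test is a numerically robust form of linear independence, as used in online row sampling~\cite{CMP}.

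Finally, two tuples $u,v$ \emph{conflict at $t$} in the inner slot $(S,j)$ if the letters $u_j[t-\ell_S(u)]$ and $v_j[t-\ell_S(v)]$ exist and differ. The set $T'$ consists of
\begin{itemize}
\item the first element of $T$;
\item for each inner slot that has a conflict, one pair that conflicts at the least possible $t$;
\item both tuples of every selected link, for all scales and slots.
\end{itemize}

\medskip\noindent\textbf{Size and running time.}
Fix a scale and a slot. The first alternative of \eqref{e:select} implies
\[
\det M(\pos(e))\ge\det\bigl(M(t^-)+a_ea_e^{\mathsf T}\bigr)>2\det M(t^-).
\]
The second implies that $\gamma$ changes between $t^-$ and $\pos(e)$. The eigenvalues of $M(t)$ lie in $[\zeta^2,\zeta^2+B^3]$, its determinant is non-decreasing, and $\gamma$ changes at most $1+\log_2\gm$ times. So a set of positions of selected links that are pairwise at least $Wg$ apart has at most
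\[
2d|Z|\log_2(1+B^3/\zeta^2)+1+\log_2\gm
\]
elements. Positions are multiples of $g$, so the number of selected links is at most $Wd(8W+1)$ times this. Summing over the $d$ slots and the scales gives the bound on $|T'|$.

As $t$ grows, a cell changes only when $t$ passes one of at most $2|T|$ known numbers. Hence the coordinates at which a given tuple is a member or a leader are the multiples of $g$ in a computable union of polynomially many intervals. The same then holds for the coordinates at which a given pair is a link. So all links and their positions can be found in polynomial time. The least conflicts are found by pairwise \textsf{lcp} computations, and the $a_e$ by evaluating SLPs numerically (see \eqref{e:moments} in the appendix).

\medskip\noindent\textbf{Equivalence.}
Fix an $\cS$-context $C=x_0\Box_{j_1}\cdots\Box_{j_r}x_r$. By Lemma~\ref{l:closure} we may assume that the $x_i$ are reduced. Let $n=\min_{u\in T}\mu(C[u])$. If $n=|w_0|$, every tuple attains the minimum, so let $n<|w_0|$. Append $\#^\omega$ to $x_r$, which does not affect $\mu$. All words $C[u]$ begin with $w_0[0..n)$. Call $u$ a \emph{witness} if $C[u][n]\ne w_0[n]$. Suppose, for a contradiction, that $T'$ contains no witness.

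The word $C[u]$ consists of at most $2K+1$ \emph{pieces}. The piece $x_i$ belongs to the slot $S_i$, and the piece $u_{j_i}$ to the slot $(S_{i-1},j_i)$. A piece whose slot has set $S$ starts at position $c+\ell_S(u)$, where $c=c_i$ does not depend on $u$. We first note:
\begin{quote}
$(*)$\quad If position $n$ lies in the piece $u_j$ of $C[u]$ and in the piece $v_j$ of $C[v]$, then $C[u][n]=C[v][n]$.
\end{quote}
Otherwise this slot has a conflict at $n-c$. It has no earlier one, since all words agree before position $n$. So the pair kept for this slot has two different letters at position $n$, and one of its tuples is a witness.

Let $F(u)$ be the number of letters among the first $n$ of $C[u]$ that come from $u$.

\smallskip\noindent\emph{Claim.} For every scale $g$, some witness $u$ leads a cell of scale $g$ whose coordinate is within $Wg$ of $F(u)$.

\smallskip
At scale $\gm$ the only non-empty cells are the outer cells at $0$, and they equal $T$. Their leader is in $T'$. So the claim gives the desired contradiction.

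For $g=1$ take any witness $u$. If position $n$ lies in a piece $u_j$, take the cell of its slot at $t=n-c+1$. Its leader $v$ is a witness by $(*)$, and $F(v)=t-1$. If position $n$ lies in a piece $x_i$, take the cell of its slot at $t=\ell_S(u)$. Its leader $v$ has the same letter of $x_i$ at position $n$, and $F(v)=t$.

Now let $g\ge2$, and let $u$ be a witness as in the claim for $g/2$. Among the $(4K+2)g$ positions of $C[u]$ starting at $n$, some $2g$ consecutive ones lie in one piece. Let them form the interval $[N-2g,N)$, so that
\[
n+2g\le N\le n+(W-2)g .
\]
From now on the slot, $S$ and $c$ are those of this piece. We choose a cell of scale $g$ that contains $u$.
\begin{itemize}
\item If the piece is $u_j$, take a coordinate $t$ with $N-2g<c+t\le N$. For every $v$ in this cell, exactly $t$ of the first $c+t$ letters of $C[v]$ come from $v$.
\item If the piece is $x_i$, take the coordinate $t$ with $t\le\ell_S(u)<t+g$. Let $y$ be the prefix of $x_i$ of length $N-c-\ell_S(u)\ge2g$. For every $v$ in this cell, the prefix of $C[v]$ that ends with $y$ has length strictly between $N-g$ and $N+g$, and exactly $\ell_S(v)$ of its letters come from $v$.
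\end{itemize}
In both cases $c+t\le N$, and $|t-F(v)|\le Wg$ for every $v$ in the cell, including $u$. Let $v$ be the leader. It remains to show that $v$ is a witness. Suppose it is not, so that $C[u][n]\ne C[v][n]$.

The tuple $u$ leads a cell of scale $g/2$ whose coordinate is within $Wg/2+Wg$ of $t$. Hence $e=(u,v)$ is a link with $\pos(e)\le t$. It is not selected, because $u\notin T'$. Call a link $e'$ of this scale and slot \emph{early} if $\pos(e')\le t^-=\pos(e)-Wg$.

For $e'$ early or equal to $e$, name its tuples $u^+,u^-$ so that $\ell_S(u^+)\ge\ell_S(u^-)$. Let $p_{e'}$ and $q_{e'}$ be the prefixes of $C[u^+]$ and $C[u^-]$ of length $c+\ell_S(u^+)$. Write $P(\cdot)$ for the part of $C[\cdot]$ before the chosen piece. Then $p_{e'}=P(u^+)$, and $q_{e'}$ is $P(u^-)$ followed by the first $\delta(e')$ letters of the piece. Both words are products of at most $4K+2$ factors of $w$. If $e'$ is early, then
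\begin{equation}\label{e:early}
\ell_S(u^+)<t-(W-1)g .
\end{equation}
This gives $c+\ell_S(u^+)<n$, and therefore $p_{e'}=q_{e'}$.

We next show that $p_e\ne q_e$. We also find, for each $z\in Z$, a linear form $f_z$ in the coordinates belonging to $z$ and a number $\kappa_z$ with $|\kappa_z|\ge\tau$, such that
\begin{equation}\label{e:form}
f_z(\Delta_{e'})=\pm\kappa_z\bigl(p_{e'}(z)-q_{e'}(z)\bigr)\qquad\text{for $e'$ early or equal to $e$.}
\end{equation}

\emph{Inner slot.} For the link $e$ we have $c+\ell_S(u^+)>n$. Otherwise, as $n<c+t$, position $n$ would lie in both pieces, contrary to $(*)$. So $p_e$ and $q_e$ differ at position $n$. For \eqref{e:form}, apply \eqref{e:lin} to the part of $C$ up to and including $\Box_j$, and take $\kappa_z=1$.

\emph{Outer slot.} If $e'$ is early, then \eqref{e:early} and $t\le\ell_S(u)$ give $|P(u^\pm)y|<N-(W-1)g<n$. So $P(u^+)y$ and $P(u^-)y$ are both prefixes of $w_0$, and $\delta(e')$ is zero or a period of $y$. These periods are less than $g$, while $|y|\ge2g$. By Lemma~\ref{l:fw}, $\gamma=\gamma(t^-)$ is zero or a period of $y$. As $e$ is not selected, $\delta(e)$ is a multiple of $\gamma$. If $p_e=q_e$, then for the tuples of $e$ we would get
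\[
P(u^+)\,y[0..|y|-\delta(e))=P(u^-)\,y .
\]
This would be a common prefix of $C[u]$ and $C[v]$ of length greater than $N-g>n$. Hence $p_e\ne q_e$.

If $\gamma=0$, all the $\delta(e')$ in question vanish, and we reset $\gamma$ to $1$. With $\bar y=y[0..\gamma)$ we now have $q_{e'}=P(u^-)\,\bar y^{\,\delta(e')/\gamma}$. Summing a geometric series yields
\begin{multline*}
(1-z^\gamma)\bigl(p_{e'}(z)-q_{e'}(z)\bigr)\\
=(1-z^\gamma)\bigl(P(u^+)(z)-P(u^-)(z)\bigr)+\bar y(z)\,z^c\bigl(z^{\ell_S(u^+)}-z^{\ell_S(u^-)}\bigr).
\end{multline*}
By \eqref{e:lin}, this is \eqref{e:form} with $\kappa_z=1-z^\gamma$.

In both cases $f_z$ has at most $2K+1$ non-zero coefficients, each of modulus at most $2|\Gamma|\gm$. By Theorem~\ref{t:finger}, some $z\in Z$ satisfies $|f_z(\Delta_e)|\ge\tau^2$. Multiply this $f_z$ by a suitable number of modulus one and take the real part. We obtain a real vector $f$ with $\|f\|_2\le B$, $f^{\mathsf T}\Delta_e\ge\tau^2$, and $f^{\mathsf T}\Delta_{e'}=0$ for all early $e'$. Since $e$ is not selected, the Cauchy--Schwarz inequality gives
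\[
(f^{\mathsf T}a_e)^2\le f^{\mathsf T}M(t^-)f=\zeta^2\|f\|_2^2+\sum_{e'\text{ early}}(f^{\mathsf T}a_{e'})^2\le(1+B)\zeta^2B^2\le\zeta^2B^4 .
\]
Thus $f^{\mathsf T}\Delta_e\le2\zeta B^2<\tau^2$, a contradiction. So $v$ is a witness, which proves the claim and the theorem.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{t:main}
Let $G$ be an MCFG of dimension $k$ and arbitrary rank with $L(G)\ne\emptyset$. An SLP for $\biglcp L(G)$ can be computed deterministically in time $|G|^{O(1)}$ if $G$ is monotone, and in time $2^{O(k)}|G|^{O(1)}$ in general.
\end{theorem}
\begin{proof}
Mark the productive nonterminals bottom-up, and keep for each the rule that first marked it. With one SLP nonterminal for each component, these rules form an SLP of size $O(|G|)$ for a word of $L(G)$. Take this word as $w_0$.

For $h=0,\dots,H$, with $H$ from Theorem~\ref{t:height}, we compute sets $T_A^h\equiv_{\cS_A}L_A^h$ of reduced tuples. Start with $T_A^0=\emptyset$. To pass from $h$ to $h+1$, consider a rule $\rho$ for $A$ with right-hand side $B_1,\dots,B_r$. Let $\cS_\rho^i$ consist of the intersections of the sets of $\cS_\rho$ with the variables of $B_1,\dots,B_i$. Let $U_0$ contain just the empty tuple. Let $U_i$ result from applying Theorem~\ref{t:subset} to $U_{i-1}\times T^h_{B_i}$ and $\cS_\rho^i$. By \eqref{e:trace}, Lemma~\ref{l:closure} and induction on $i$,
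\[
U_i\equiv_{\cS_\rho^i}L^h_{B_1}\times\dots\times L^h_{B_i}.
\]
Form the union of the sets $\rho(U_r)$ over all rules for $A$, reduce its tuples, and apply Theorem~\ref{t:subset} with $\cS_A$. By Lemma~\ref{l:closure}, the result $T_A^{h+1}$ is equivalent to $L_A^{h+1}$.

Finally, output the prefix of $w_0$ of length $\min\{\mu(y)\mid y\in T^H_{A_0}\}$. Equivalence in the context $\Box_1$ shows that this length is $|w_0\lcp\biglcp L^H_{A_0}|$, which is $|\biglcp L(G)|$ by Theorem~\ref{t:height}.

Let $s=\max_A|\cS_A|$. All tuples have at most $|G|$ components, and a reduced component takes $O(|G|)$ bits. The number $H$, the cut families and the size bound of Theorem~\ref{t:subset} are polynomial in $s|G|$. So is the total running time. We have $s\le k+1$ for monotone grammars and $s\le2^k$ in general.
\end{proof}

\begin{remark}
Reversing the words and the order of the components preserves monotonicity, so the same bounds hold for the longest common suffix. They also hold for deciding whether $L(G)$ is a singleton: append a new end marker and test whether the \textsf{lcp} contains it.
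\end{remark}

The exponential factor cannot be avoided once rules may permute components. The proof is in the spirit of the EXPTIME-hardness of membership for MCFGs with deletion~\cite{Kaji}. Here, moving a component behind the first letter takes the place of deleting it.

\begin{theorem}\label{t:lower}
Deciding $\biglcp L(G)=\ew$ is EXPTIME-complete, even for non-deleting MCFGs of rank two over $\{a,b\}$. There is a $c>0$ such that no deterministic algorithm decides it in time $2^{ck}|G|^{O(1)}$.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{t:main}. Fix an alternating Turing machine with tape alphabet $\Theta$ and at most two moves from each configuration, and an input on which it uses $s$ cells. For each state $q$ and head position $i$, take a nonterminal $[q,i]$ with components indexed by $\{1,\dots,s\}\times\Theta$. For a tape content $\sigma$ put $S_\sigma=\{(j,\sigma_j)\mid1\le j\le s\}$.

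For each scanned symbol $\theta$, the nonterminal $[q,i]$ gets one rule for each list of moves that can justify acceptance. This is the empty list if $q$ is accepting, any single move if $q$ is existential, and the list of all moves if $q$ is universal. If the $l$-th move writes $\theta_l$ and leads to state $q_l$ and position $i_l$, then the $l$-th child is $[q_l,i_l]$. Let $\pi_l$ be the permutation of $\Theta$ that exchanges $\theta$ and $\theta_l$. For $j\ne i$, component $(j,\theta')$ of the rule concatenates the components $(j,\theta')$ of the children. Component $(i,\theta')$ concatenates their components $(i,\pi_l(\theta'))$, preceded by $b$ if $\theta'\ne\theta$.

All derived components lie in $b^*$. Those in $S_\sigma$ are all empty iff $\sigma_i=\theta$ and, in every child, the components of the successor tape are all empty. By induction, $[q,i]$ derives a tuple that is empty on $S_\sigma$ iff the machine accepts from the configuration $(q,i,\sigma)$.

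Let $(q_0,1,\sigma)$ be the initial configuration. Add the rules $A_0(b)\leftarrow{}$ and $A_0(t\,a\,t')\leftarrow[q_0,1]$, where $t$ lists the variables in $S_\sigma$ and $t'$ lists the others. The \textsf{lcp} is $\ew$ if the machine accepts, and $b$ otherwise. The grammar has dimension $O(s)$ and size $s^{O(1)}$.

Alternating polynomial space is EXPTIME, and alternating linear space is $\mathrm{DTIME}(2^{O(n)})$ \cite{CKS}. The first fact gives hardness. By the second and the time hierarchy theorem, there is a machine with $s=O(n)$ whose language is not in $\mathrm{DTIME}(2^n)$. For this machine $k=O(n)$, which gives the constant $c$.
\end{proof}

\begin{remark}
If rules may copy variables, computing the \textsf{lcp} is NP-hard already in dimension two. It is NP-hard to decide whether positive integers $p_1,\dots,p_m$, written in unary, can be split into two groups with equal products~\cite{Ng}. Let $B_0$ derive $(a,a)$. Whenever $B_{i-1}$ derives $(x,y)$, let $B_i$ derive $(x^{p_i},y)$ and $(x,y^{p_i})$. Whenever $B_m$ derives $(x,y)$, let the axiom derive $xyb$ and $xyc$. The length of the \textsf{lcp} is the least sum of the two products. It equals $2\sqrt{p_1\cdots p_m}$ iff the required split exists.
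\end{remark}

\section{Conclusion}

For monotone MCFGs, neither dimension nor rank is an obstacle to computing the \textsf{lcp} in deterministic polynomial time. For arbitrary MCFGs, a factor $2^{\Theta(k)}$ is necessary and sufficient. The degrees of our polynomials are large, and we have not tried to lower them. We also do not know whether the subsets of Theorem~\ref{t:subset} can be computed in polynomial time with a size that depends only on the number of slots.

\section{Appendix}

\subsection{Proof of Theorem~\ref{t:finger}}

The proof has three steps.
\begin{enumerate}
\item We separate one given pair of factors, seen through a smooth window (Lemma~\ref{l:one}).
\item We separate them at all relative shifts, with polynomially many frequencies (Lemmas~\ref{l:pin} and~\ref{l:shifts}).
\item We isolate one such window in a product of several factors.
\end{enumerate}

We regard words as functions on $\Z$ that vanish outside their positions, and write $\hat f(\alpha)=\sum_xf(x)\ee(\alpha x)$. Thus $\hat u(\alpha)=u(\ee(\alpha))$. Let $\Lambda=2^n$ be the least power of two that is at least $256K|w|$ times the largest letter of $w$. Then $n\ge8$, and $n$ is polynomial in the input size. The words and differences of words below all have $\ell^1$-norm at most $\Lambda$. Put
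\[
D=21n,\qquad\tau_0=\Lambda^{-D-17},\qquad M=(D+19)n .
\]

For a word $u$ given by an SLP, an interval $I$ and a rational $\alpha$, the sums
\begin{equation}\label{e:moments}
\sum_{x\in I}u[x]\,x^i\,\ee(\alpha x)
\end{equation}
with polynomially bounded $i$ can be computed to polynomially many bits in polynomial time. Indeed, the binomial formula expresses the sums for a concatenation linearly in those for its parts. Each rule of the SLP therefore costs only polynomially many bits of precision.

We repeatedly use that
\begin{equation}\label{e:cos}
\cos^{2m}(\pi x/Q)=\sum_{|j|\le m}4^{-m}\binom{2m}{m+j}\,\ee(jx/Q)
\end{equation}
is a convex combination of characters. Fix for now a power of two $\lambda\le|w|$ and a polynomially bounded prime $p\ge5$. Put
\[
Q=\lambda p,\qquad m=p^2M,\qquad\varphi(x)=\cos^{2m}(\pi x/Q),\qquad h=\max\{1,\lfloor Q/(100m)\rfloor\}.
\]
Then $h-1\le\lambda/2$. From $|\varphi'|\le2\pi m/Q$ and $\cos(\pi/(2p))\le\exp(-1/p^2)$ we obtain
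\begin{equation}\label{e:window}
\varphi(x)\ge3/4\ \text{ if }|x|\le h-1,\qquad
\varphi(x)\le2^{-M}\ \text{ if }\operatorname{dist}(x,Q\Z)\ge\lambda/2 .
\end{equation}
For a factor $B$ of $w$ define
\[
y_{B,\alpha}(b)=\sum_xB[b+x]\,\varphi(x)\,\ee(\alpha x)=\ee(-\alpha b)\sum_xB[x]\,\varphi(x-b)\,\ee(\alpha x).
\]
The last expression makes sense for real $b$, and its modulus is at most $\Lambda$.

In the next three lemmas, $A$ and $B$ are given factors of $w$, $a$ is a position of $A$, and $I$ is an interval of at most $h$ positions of $B$. Call $b\in I$ a \emph{mismatch} if $A[a+x]\ne B[b+x]$ for some $0\le x<h$. Say that $\alpha$ \emph{confuses} $b$ if
\[
|y_{A,\alpha}(a+s)-y_{B,\alpha}(b+s)|\le\tau_0\qquad\text{for all }s\in\{0,1\}\text{ with }s<h .
\]

\begin{lemma}\label{l:one}
Given a mismatch $b$, one can compute in polynomial time a rational $\alpha$ with $|y_{A,\alpha}(a)-y_{B,\alpha}(b)|\ge1/2$.
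\end{lemma}
\begin{proof}
The difference is the Fourier transform of $x\mapsto(A[a+x]-B[b+x])\varphi(x)$. By \eqref{e:window}, an \textsf{lcp} computation finds a point where this function has modulus at least $3/4$. Translate that point to $0$ and call the result $f$. It vanishes for $|x|\ge\Lambda/2$, and we need $|\hat f(\alpha)|\ge1/2$. For $1\le i\le n+1$ put
\[
\omega_i(x)=\prod_{l=i}^n\cos^{4n}(\pi x/2^l),\qquad F_i(\alpha)=\sum_xf(x)\,\omega_i(x)\,\ee(\alpha x).
\]
Then $F_{n+1}=\hat f$. Every integer $x$ with $0<|x|<\Lambda/2$ is an odd multiple of some $2^{l-1}$ with $l\le n$, so $\omega_1(x)=0$. Hence $F_1(0)=f(0)$.

By \eqref{e:cos}, $F_i(\alpha)$ is a convex combination of the values $F_{i+1}(\alpha+j/2^i)$ with $|j|\le2n$. Start with $\alpha=0$. For $i=1,\dots,n$, approximate these values within $1/(8n)$, and move to a frequency where the approximate modulus is largest. Each step loses at most $1/(4n)$, so at the end $|\hat f(\alpha)|\ge1/2$.

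It remains to approximate $F_i$. If $2^i\le|x|<\Lambda/2$, then $1/4\le|x|/2^l<1/2$ for some $l\in[i,n]$, and so $\omega_i(x)\le\Lambda^{-2}$. Moreover, $\omega_i$ is a convex combination of characters $\ee(\beta x)$ with $|\beta|\le4n/2^i$. Its Taylor polynomial of degree $O(n)$ therefore approximates it within $\Lambda^{-2}$ on $|x|<2^i$. We obtain this polynomial by multiplying truncated series. Replacing $\omega_i$ by it on $|x|<2^i$, and by $0$ elsewhere, changes $F_i$ by at most $1/\Lambda<1/(16n)$. After expanding $\varphi$, what remains is a combination of polynomially many sums \eqref{e:moments}.
\end{proof}

A frequency that separates one shift well rules out many other shifts too.

\begin{lemma}\label{l:pin}
Let $h\ge2$, $b^*\in I$ and $|y_{A,\alpha}(a)-y_{B,\alpha}(b^*)|\ge1/2$. One can compute in polynomial time a set that contains all $b\in I$ confused by $\alpha$, and that either has at most $D$ elements or is a residue class not containing $b^*$.
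\end{lemma}
\begin{proof}
Write $y=y_{B,\alpha}$, $y_0=y_{A,\alpha}(a)$ and $y_1=y_{A,\alpha}(a+1)$. For real $b$ put
\[
\Phi(b)=\bigl(|y(b)|^2-|y_0|^2\bigr)^2+\bigl|y_0\,y(b+1)-y_1\,y(b)\bigr|^2 .
\]
If $b$ is confused, then $\Phi(b)\le8\Lambda^2\tau_0^2\le\tau_0$. The factor $\ee(-\alpha b)$ cancels in $\Phi$. So $\Phi$ is a combination of the characters $\ee(jb/Q)$ with $|j|\le4m$. Its coefficients can be computed from \eqref{e:moments}, and their moduli sum to at most $8\Lambda^4$. Consequently
\[
|\Phi^{(i)}|\le8\Lambda^4(8\pi m/Q)^i\le8\Lambda^4(2h)^{-i}\qquad\text{for all }i\geq0 .
\]
By Taylor expansion, compute a rational polynomial $\tilde\Phi$ that is within $\tau_0$ of $\Phi$ on the convex hull of $I$. By real root isolation, compute $U=\{b\in I\mid\tilde\Phi(b)\le2\tau_0\}$ as a union of intervals. It contains all confused points. If $|U|\le D$, return $U$.

Otherwise interpolate $\Phi$ at $D$ points of $U$. At these points $0\le\Phi\le3\tau_0$, and each Lagrange basis polynomial has modulus at most $\Lambda^{D-1}$ on $I$. The remainder formula gives, on all of $I$,
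\[
\Phi\le3\tau_0D\Lambda^{D-1}+8\Lambda^42^{-D}\le\Lambda^{-16}.
\]
So with $\eta=\Lambda^{-8}$, every $b\in I$ satisfies
\begin{equation}\label{e:pure}
\bigl||y(b)|^2-|y_0|^2\bigr|\le\eta,\qquad|y_0\,y(b+1)-y_1\,y(b)|\le\eta .
\end{equation}
One of $|y_0|$ and $|y(b^*)|$ is at least $1/4$. Hence $|y_0|$ and all $|y(b)|$ with $b\in I$ are at least $1/5$. For $b,b+1\in I$, the ratio $y(b+1)/y(b)$ then has modulus at least $1/2$ and is within $25\eta$ of $y_1/y_0$.

Let $\vartheta(b)\in\mathbb R/\Z$ be the argument of $y(b)/y_0$ divided by $2\pi$, and let $\|\cdot\|$ denote the distance to the nearest integer. If $|z|,|z'|\ge r$, then $\|\arg(z/z')/2\pi\|\le|z-z'|/(4r)$. So the increments $\vartheta(b+1)-\vartheta(b)$ are within $25\eta$ of each other. Approximate the first value of $\vartheta$ and its first increment within $\eta$. This yields a rational affine function $E$, say of slope $\beta$, with
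\[
\|E(b)-\vartheta(b)\|\le26\eta h\le\Lambda^{-7}\qquad(b\in I).
\]
A confused $b$ has $\|\vartheta(b)\|\le2\tau_0$, and therefore lies in
\[
V=\{b\in I\mid\|E(b)\|\le\Lambda^{-6}\}.
\]
On the other hand, \eqref{e:pure} gives $1/2\le|y(b^*)-y_0|\le3\eta+2\pi\Lambda\|\vartheta(b^*)\|$. Hence $\|E(b^*)\|\ge\Lambda^{-2}$.

Integer programming in two variables takes polynomial time~\cite{Lenstra}, so we can test $V$ for emptiness and find its least and greatest element. If $|V|\le1$, return $V$. Otherwise, any two elements of $V$ at distance $s>0$ give a fraction with denominator $s$ within $2\Lambda^{-6}$ of $\beta$. Distinct fractions with denominators at most $\Lambda$ differ by at least $\Lambda^{-2}$, so all these fractions are equal. Compute their reduced denominator $q$ from the two known elements. Then $V$ lies in one residue class modulo $q$. Every $b\in I$ in this class satisfies $\|E(b)\|\le\Lambda^{-6}+2\Lambda^{-5}<\Lambda^{-2}$. So the class does not contain $b^*$, and we return it.
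\end{proof}

\begin{lemma}\label{l:shifts}
One can compute in polynomial time a set of rationals that contains, for every mismatch $b\in I$, some $\alpha$ that does not confuse $b$.
\end{lemma}
\begin{proof}
We maintain a set $P\subseteq I$ that contains all mismatches confused by every frequency chosen so far. Initially $P=I$. Once $|P|\le D$, we apply Lemma~\ref{l:one} to each mismatch in $P$ and stop. Until then, $h\ge2$ and $P$ is an arithmetic progression, say with difference $q$.

Test the first, second and last element of $P$. Suppose none is a mismatch. Then $R=A[a..a+h)$, padded with zeros if necessary, occurs in $B$ at these three positions. The first two occurrences show that $R$ has period $q$. The first and last occurrence overlap at a shift divisible by $q$, so together they form a prefix of $R[0..q)^\omega$. Hence $P$ contains no mismatch, and we stop.

Otherwise we have found a mismatch $b^*\in P$. Choose its frequency from Lemma~\ref{l:one}, and intersect $P$ with the set from Lemma~\ref{l:pin}. A residue class that avoids $b^*$ cannot contain two consecutive elements of $P$. So the new set has at most $D$ elements, or is a progression with at most $\lceil|P|/2\rceil$ elements. There are at most $n$ such rounds.
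\end{proof}

The last step uses small primes to isolate a window, as is usual in deterministic sparse Fourier algorithms~\cite{Iwen}.

\begin{proof}[Proof of Theorem~\ref{t:finger}]
Bring the SLP into Chomsky normal form without useless nonterminals. The \emph{$\lambda$-patterns} are the letters of $w$ and, for each binary rule, the last $2\lambda$ letters of the left child followed by the first $2\lambda$ letters of the right child. A shorter child is taken whole. Patterns are factors of $w$ of length at most $4\lambda$. Every factor of length at most $2\lambda$ occurs in a pattern, namely the one of the lowest node of the derivation tree that covers it (cf.~\cite{Charikar}).

Apply Lemma~\ref{l:shifts} for
\begin{itemize}
\item every power of two $\lambda\le|w|$ and each of the first $24Kn+1$ primes $p\ge5$,
\item all $\lambda$-patterns $A$ and $B$,
\item every position $a$ of $A$ divisible by $h$, and every interval $I$ in the division of the positions of $B$ into blocks of length $h$ (the last may be shorter).
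\end{itemize}
These are polynomially many calls, since $\lambda/h\le200pM$. Collect the frequency $0$ and, for every $\alpha$ returned, all $\alpha+j/Q$ with $|j|\le m$.

Let $u\ne v$ be as in the theorem, and put $f=u-v$. Divide their positions into at most $2K$ intervals, on each of which both words are factors of $w$. Choose a point $c$ of the support of $f$ whose distance $r$ to the set of the at most $4K$ interval endpoints is maximal. Let $\lambda$ be the power of two with $\lambda\le r+1<2\lambda$. As $[c-r,c+r]$ lies in one interval, $\lambda\le|w|$, and there are $\lambda$-patterns $A,B$ and positions $a,b$ with
\begin{equation}\label{e:local}
f(c+x)=A[a+x]-B[b+x]\qquad\text{for }|x|<\lambda ,
\end{equation}
where all these indices lie inside the patterns.

Consider the non-zero integers $i$ such that $c+i\lambda$ is at distance less than $\lambda$ from the support of $f$. By the choice of $c$, such a point $c+i\lambda$ is at distance less than $3\lambda$ from an endpoint. So there are at most $24K$ of these integers. Each has modulus at most $\Lambda$, hence at most $n$ prime factors. Choose one of our primes $p$ that divides none of them. Then
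\begin{equation}\label{e:far}
\operatorname{dist}(x,Q\Z)\ge\lambda\qquad\text{whenever $|x|\ge\lambda$ and $f(c+x)\ne0$.}
\end{equation}
The same holds with $A[a+x]$ or $B[b+x]$ in place of $f(c+x)$, because these vanish unless $|x|<4\lambda\le Q-\lambda$.

Let $s_0=a\bmod h$. Since $A[a]\ne B[b]$, the position $b-s_0$ is a mismatch with respect to $a-s_0$. So one of the calls returned an $\alpha$ with
\[
|y_{A,\alpha}(a-s)-y_{B,\alpha}(b-s)|>\tau_0\qquad\text{for some integer $s$ with }|s|\le h-1\le\lambda/2 .
\]
With $\psi(x)=\varphi(x+s)\,\ee(\alpha(x+s))$, this says $|\sum_x(A[a+x]-B[b+x])\psi(x)|>\tau_0$. By \eqref{e:window}, \eqref{e:local} and \eqref{e:far},
\[
\Bigl|\sum_xf(c+x)\,\psi(x)\Bigr|>\tau_0-3\Lambda2^{-M}\ge\tau_0/2 .
\]
By \eqref{e:cos}, the sum on the left is a convex combination of the values $\hat f(\alpha+j/Q)$, $|j|\le m$, each multiplied by a number of modulus one. So $|\hat f|\ge\tau_0/2$ at some collected frequency.

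Finally, let $\tau=\tau_0/\Lambda^3$, the reciprocal of a power of two. Round each collected frequency to a nearest odd multiple of $\tau$, and let $Z$ be the resulting set of points. Rounding changes $\hat f$ by at most $2\pi\Lambda^2\tau\le\tau_0/4$, which proves the first assertion. For a rounded frequency $\alpha$ and $1\le\gamma\le|w|<1/\tau$, the number $\alpha\gamma$ is a non-integral multiple of $\tau$. Hence $|1-\ee(\alpha\gamma)|\ge4\tau$, which proves the second.
\end{proof}

\end{document}
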